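\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{geometry}

\newtheorem{result}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Weakly coupled Hamilton-Jacobi systems without monotonicity:
A short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ni's existence theorem for viscosity solutions of
\[
  \left\{
  \begin{aligned}
  &H_1(x,Du_1,u_1,u_2)=0,\\
  &H_2(x,Du_2,u_2,u_1)=0
  \end{aligned}
  \right.
\]
on a closed manifold. Here each $H_i$ is superlinear in the gradient and
strictly monotone in $u_i$, in either direction, and the coupling constant
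$\chi$ is less than one. A single application of Schauder's theorem covers
all combinations of increasing and decreasing equations. No Lagrangian,
solution semigroup or weak KAM theory is involved, and the convexity
assumption of the original theorem is not needed.
\end{abstract}

\section{Introduction and main result}

Let $M$ be a smooth, closed, connected Riemannian manifold, with distance $d$
and cotangent bundle $T^*M$. Throughout, $(i,j)$ stands for either $(1,2)$ or
$(2,1)$. Given $H_1,H_2:T^*M\times\mathbb R^2\to\mathbb R$, we look for a
solution $u=(u_1,u_2)$ of the weakly coupled system
\begin{equation}\label{E}
  H_i(x,Du_i(x),u_i(x),u_j(x))=0,\qquad x\in M,\quad i=1,2.
\end{equation}
The space $C(M,\mathbb R^2)$ carries the norm
$\|u\|_\infty=\max_i\|u_i\|_\infty$.

\begin{definition}[Viscosity solution]
A pair $u\in C(M,\mathbb R^2)$ is a \emph{subsolution} of \eqref{E} if
$H_i(x,D\phi(x),u_i(x),u_j(x))\le0$ whenever $\phi$ is $C^1$ near $x$ and
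$u_i-\phi$ has a local maximum at $x$. It is a \emph{supersolution} if the
opposite inequality holds at local minima, and a \emph{solution} if it is
both. The same terms are used for single equations.
\end{definition}

Three lines of earlier work are relevant here.
\begin{itemize}
\item \emph{Monotone systems.} The classical theory \cite{EL,IK} rests on
comparison and Perron's method. It requires, in particular, that $H_i$ be
nondecreasing in $u_i$ and nonincreasing in $u_j$.

\item \emph{Ergodic problems.} Jing, Mitake and Tran
\cite[Theorem 1.2]{JMT} solved $H(x,Du,u)=c$ on the torus for \emph{some}
constant $c$, with neither monotonicity nor convexity, by applying Schauder's
theorem to the solution map of a discounted equation. Ishii and Jin
\cite[Section 6]{IJ} used the same method for systems, again with unknown
constants on the right-hand side. For linear monotone coupling, an earlier
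fixed point argument, modeled on one of Fathi, is in
\cite[Theorem 2.12]{DZ}.

\item \emph{Non-monotone systems with prescribed right-hand side.} Ni's
theorem \cite[Theorem 1]{Ni} concerns \eqref{E} itself. It allows $H_i$ to
increase or decrease in $u_i$, and imposes no monotonicity in $u_j$.
\end{itemize}
We show that Ni's theorem follows from the method of \cite{JMT,IJ}, once the
additive normalization in the fixed point map is chosen so as to force the
unknown constants to vanish.

\subsection{Nonlinear coupling}

The hypotheses below are those of \cite{Ni}, with the same labels.
\begin{itemize}
\item[\textbf{(H1)}] $H_i$ is continuous.

\item[\textbf{(H2)}] $H_i(x,p,0,0)\ge\theta(|p|_x)$ on $T^*M$, for a function
$\theta$ with $\theta(r)/r\to+\infty$ as $r\to+\infty$.

\item[\textbf{(H3)}] $p\mapsto H_i(x,p,s,t)$ is convex.

\item[\textbf{(H4)}] For some $\Theta>0$ and all values of the arguments,
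\[
  |H_i(x,p,s,t)-H_i(x,p,s',t')|\le\Theta\max\{|s-s'|,|t-t'|\}.
\]

\item[\textbf{(H5)}] For some $\lambda_{ii}>0$, all the maps
$s\mapsto H_i(x,p,s,t)-\lambda_{ii}s$ are nondecreasing.

\item[\textbf{(H6)}] For some $\lambda_{ii}>0$, all the maps
$s\mapsto H_i(x,p,s,t)+\lambda_{ii}s$ are nonincreasing.

\item[\textbf{(H7)}] For some $b_{ij}>0$ and all $x\in M$, $v\in\mathbb R$,
$s\ne s'$, $t\ne t'$,
\[
  \left|\frac{H_i(x,0,0,t)-H_i(x,0,0,t')}{t-t'}\right|
  \le b_{ij}\left|\frac{H_i(x,0,s,v)-H_i(x,0,s',v)}{s-s'}\right|.
\]
\end{itemize}
The strength of the coupling is measured by $\chi:=b_{12}b_{21}$.

\begin{result}\label{main}
Suppose that each $H_i$ satisfies (H1), (H2), (H4), (H7) and one of (H5),
(H6), the choice being allowed to depend on $i$. If $\chi<1$, then \eqref{E}
has a Lipschitz continuous viscosity solution.
\end{result}

This contains \cite[Theorem 1]{Ni}, which assumes in addition (H3) for each
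$H_i$ that satisfies (H6).

\begin{remark}\label{compare}
The argument in \cite{Ni} solves the two equations alternately, starting from
$u_2^0=0$:
\begin{equation}\label{iter}
  H_1(x,Du_1^n,u_1^n,u_2^n)=0,\qquad
  H_2(x,Du_2^{n+1},u_2^{n+1},u_1^n)=0.
\end{equation}
The iterates are bounded by induction, in three separate cases. Solving and
estimating a decreasing equation takes the solution semigroups, forward weak
KAM solutions and Aubry set of \cite{NWY}, followed by a Gronwall estimate.
Finally a convergent subsequence of $(u_1^n,u_2^n)$ is extracted. This last
step needs a further argument, since \eqref{iter} also involves $u_2^{n+1}$;
see Example \ref{cycle}.

The proof below has no iteration and no separate cases, and the only
auxiliary equation is $w+h(x,Dw)=0$. The results of \cite{Ni,NWY,JMT,IJ} are
not invoked.
\end{remark}

\subsection{Two examples}

These examples are not used in the proof. The first concerns the scheme
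\eqref{iter}, and the second the role of superlinearity.

\begin{example}\label{cycle}
On $\mathbb R/2\mathbb Z$ let $f(x)=x^2$ for $|x|\le1$, as in
\cite[Remark 1.3]{Ni}. For $\alpha\ge0$, the function $\alpha f$ is a
viscosity solution of $\frac14|Dw|^2=\alpha^2f$. The system
\[
  \tfrac14|Du_1|^2+u_1-u_2=0,\qquad
  \tfrac14|Du_2|^2-3u_2-2u_1+2f=0
\]
satisfies the hypotheses of \cite[Theorem 1]{Ni} with $\chi=2/3$. The
sequence $(u_1^n,u_2^n)$ that alternates between $(0,0)$ and $(f,2f)$ obeys
\eqref{iter}, yet neither pair solves the second equation. Thus compactness
of the iterates is not enough to make their limit points solutions.
\end{example}

\begin{example}\label{coercive}
It is asked in \cite[Remark 2.1]{Ni} whether (H2) can be weakened to
coercivity. It cannot, even under (H3). On $\mathbb R/8\mathbb Z$ let
$\beta(x)=\frac12\max\{1-|x|,0\}$ for $|x|\le4$, and consider
\[
  4|Du_1|+u_1+u_2=0,\qquad |Du_2|-u_2+\beta(x)(1-u_1)=0,
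\]
for which $\chi=1/2$. Suppose there is a solution. By coercivity it is
Lipschitz, so the equations hold almost everywhere. With $v=-u_1$ they give
$v\ge u_2\ge\beta(1+v)$, whence $v\ge0$ and $u_2\ge0$. It follows that
$4|Dv|\le v$ and $|Du_2|\le u_2$. Therefore
\[
  v(4)\le e\,v(0),\qquad u_2(0)\ge\tfrac12(1+v(0)),\qquad
  u_2(x)\ge e^{-|x|}u_2(0)>0.
\]
On $(1,7)$ the second equation reads $|Du_2|=u_2$, so the supersolution test
rules out local minima there. Hence $u_2$ increases on $[1,4]$ or decreases
on $[4,7]$, and $u_2(4)$ equals $e^3u_2(1)$ or $e^3u_2(-1)$. In both cases
$u_2(4)\ge\frac12e^2(1+v(0))>v(4)$, which contradicts $u_2\le v$.
\end{example}

Section \ref{proof} contains the proof of Theorem \ref{main}. The textbook
facts about the discounted equation that it uses are verified on $M$ in
Appendix \ref{single}.

\section{Proof of Theorem \ref{main}}\label{proof}

The proof has three steps.
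\begin{itemize}
\item Freeze $u$ in the Hamiltonians and solve two discounted equations. By
superlinearity, this preserves a large Lipschitz bound.
\item Adjust the additive constants and apply Schauder's theorem. A fixed
point solves \eqref{E} with constants $c_1,c_2$ on the right-hand side.
\item Test at an extremum of $u_i$ to see that $c_i=0$.
\end{itemize}
The first step and the use of Schauder's theorem follow \cite{JMT,IJ}, where
the constants are adjusted by subtracting the minimum. We use instead the
signed projection in \eqref{T}. It is borrowed from the usual deduction of
the Poincar\'e-Miranda theorem \cite{Mir} from Brouwer's theorem. Controlling
the constant part of the unknown by a sign condition is also familiar from
resonance problems \cite{LL}.

We need two standard tools. One is Schauder's theorem
\cite[Theorem 11.1]{GT}: \emph{a continuous map of a nonempty compact convex
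subset of a Banach space into itself has a fixed point.} The other is the
following.

\begin{proposition}\label{disc}
Let $h\in C(T^*M)$ be coercive, that is, $h(x,p)\to+\infty$ as
$|p|_x\to+\infty$, uniformly in $x$. Then
\begin{equation}\label{D}
  w+h(x,Dw)=0
\end{equation}
has a unique solution $w_h\in C(M)$. Moreover:
\begin{itemize}
\item[(a)] if $L>0$ and $h(x,p)>\max_Mh(\cdot,0)$ whenever $|p|_x=L$, then
$w_h$ is $L$-Lipschitz;
\item[(b)] $\|w_h-w_{\tilde h}\|_\infty\le\sup_{T^*M}|h-\tilde h|$ for any
two such Hamiltonians $h,\tilde h$.
\end{itemize}
\end{proposition}

Put $\sigma_i=1$ if $H_i$ satisfies (H5) and $\sigma_i=-1$ if it satisfies
(H6). Let
\[
  A:=\max_{i}\max_{x\in M}|H_i(x,0,0,0)|,\qquad
  a:=\frac{A}{\min\{\lambda_{11},\lambda_{22}\}},\qquad
  \delta:=\operatorname{diam}M.
\]

\begin{lemma}\label{sign}
If $|s|>a+b_{ij}|t|$, then $\sigma_i\,s\,H_i(x,0,s,t)>0$ for every $x\in M$.
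\end{lemma}

\begin{proof}
Define $q$ by $H_i(x,0,s,t)=qs+H_i(x,0,0,t)$. By (H5) or (H6),
$\sigma_iq\ge\lambda_{ii}$. By (H7) with $s'=t'=0$ and $v=t$ (or trivially,
if $t=0$),
\[
  |H_i(x,0,0,t)|\le A+b_{ij}|q||t|\le|q|\,(a+b_{ij}|t|)<|qs|.
\]
So $H_i(x,0,s,t)$ has the sign of $qs$, which is that of $\sigma_is$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} Since $\chi<1$, there are $r_1,r_2>0$ with
$b_{12}<r_1/r_2<1/b_{21}$, that is, $r_i>b_{ij}r_j$ for $i=1,2$. After
multiplying both by the same large number, we have
\begin{equation}\label{r}
  r_i-\delta>a+b_{ij}(r_j+\delta),\qquad i=1,2.
\end{equation}
Set $C:=(\Theta+1)(\max_ir_i+\delta)$, and use (H2) to fix $L\ge1$ with
$\theta(L)>A+2CL$. Fix $x_0\in M$ and let
\[
  K:=\{u\in C(M,\mathbb R^2):\ u_i\text{ is $L$-Lipschitz and }
  |u_i(x_0)|\le r_iL\text{ for }i=1,2\}.
\]
Every $u\in K$ satisfies $\|u_i\|_\infty\le(r_i+\delta)L$. The set $K$ is
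convex, contains $0$, and is compact by the Arzel\`a-Ascoli theorem.

For $u\in K$ define $h_i^u(x,p):=H_i(x,p,u_i(x),u_j(x))-u_i(x)$. By (H4),
\begin{equation}\label{h}
  |h_i^u-h_i^v|\le(\Theta+1)\|u-v\|_\infty\qquad\text{for }u,v\in K.
\end{equation}
Taking $v=0$ gives $|h_i^u(x,p)-H_i(x,p,0,0)|\le CL$. Hence $h_i^u$ is
coercive, and for $|p|_x=L$,
\[
  h_i^u(x,p)\ge\theta(L)-CL>A+CL\ge\max_Mh_i^u(\cdot,0).
\]
By Proposition \ref{disc} and \eqref{h}, the equation
\begin{equation}\label{w}
  w_i+H_i(x,Dw_i,u_i(x),u_j(x))=u_i(x)
\end{equation}
has a unique solution $w_i$, which is $L$-Lipschitz and depends continuously
on $u\in K$.

\medskip\noindent
\textbf{Step 2.} Let $P_i$ be the nearest point projection of $\mathbb R$
onto $[-r_iL,r_iL]$. For $u\in K$ put $c_i:=u_i(x_0)-w_i(x_0)$ and
\begin{equation}\label{T}
  (Tu)_i:=w_i-w_i(x_0)+P_i\bigl(u_i(x_0)-\sigma_ic_i\bigr).
\end{equation}
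By Step 1, $T$ is a continuous map of $K$ into $K$, so it has a fixed point
$u$. For this $u$, the difference $u_i-w_i$ is constant, and therefore equals
$c_i$. Thus \eqref{w} says that
\begin{equation}\label{Ec}
  H_i(x,Du_i,u_i,u_j)=c_i,\qquad i=1,2,
\end{equation}
in the viscosity sense.

\medskip\noindent
\textbf{Step 3.} Suppose that $c_i\ne0$ for some $i$. At $x_0$, the identity
$u=Tu$ reads
\[
  u_i(x_0)=P_i\bigl(u_i(x_0)-\sigma_ic_i\bigr).
\]
This forces $u_i(x_0)$ to be the endpoint of $[-r_iL,r_iL]$ that has the sign
of $-\sigma_ic_i$. Since $|u_i-u_i(x_0)|\le\delta L$, it follows from
\eqref{r} that $u_i$ has this sign on all of $M$, and that
\[
  |u_i|\ge(r_i-\delta)L>a+b_{ij}(r_j+\delta)L\ge a+b_{ij}|u_j|
  \qquad\text{on }M.
\]
By Lemma \ref{sign}, $H_i(x,0,u_i(x),u_j(x))$ has the sign of $-c_i$ at every
$x\in M$. But \eqref{Ec}, tested with a constant function, shows that this
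quantity is at least $c_i$ at a minimum point of $u_i$, and at most $c_i$ at
a maximum point. The former excludes $c_i>0$ and the latter excludes $c_i<0$.
Hence $c_1=c_2=0$, and $u$ solves \eqref{E}.
\end{proof}

\begin{remark}
Hypotheses (H5)--(H7) enter only through Lemma \ref{sign}. The same proof
therefore solves a system $H_i(x,Du_i,u)=0$ of any number $k$ of equations,
under the analogues of (H1), (H2), (H4) and the condition
\[
  \sigma_is_iH_i(x,0,s)>0\quad\text{whenever}\quad
  s\in\mathbb R^k,\quad |s_i|>a+\sum_{l\ne i}b_{il}|s_l|.
\]
Here $\sigma_i=\pm1$, $a\ge0$, and $B=(b_{il})$ is a nonnegative matrix with
zero diagonal and spectral radius less than one. To obtain the analogue of
\eqref{r}, take for $(r_1,\dots,r_k)^{\mathsf T}$ a large multiple of
$\sum_{n\ge0}B^n(1,\dots,1)^{\mathsf T}$.
\end{remark}

\appendix

\section{The single discounted equation}\label{single}

Proposition \ref{disc} is classical, but is usually stated on $\mathbb R^n$
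or on the torus. We recall the standard proof to confirm that it applies on
$M$ to a merely continuous, nonconvex $h$. Perron's theorem \cite{Ish} is
used in the following form: \emph{if $f\le g$ are a continuous subsolution
and a continuous supersolution of \eqref{D}, and $w$ is the supremum of all
upper semicontinuous subsolutions between them, then the upper and lower
semicontinuous envelopes of $w$ are a subsolution and a supersolution,
respectively.} Its proof is local, so it holds on a manifold.

\begin{proof}[Proof of Proposition \ref{disc}]
Let $m=\max_Mh(\cdot,0)$, and let $L$ be as in (a). Such an $L$ exists by
coercivity.

\emph{Lipschitz bound.} Let $w\ge-m$ be an upper semicontinuous subsolution
and let $y\in M$. Suppose that $w-Ld(\cdot,y)$ attains its maximum at a point
$x\ne y$. Take $z\ne x$ on a minimizing geodesic from $y$ to $x$, so close to
$x$ that $d(\cdot,z)$ is smooth near $x$. We have
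$d(\cdot,y)\le d(\cdot,z)+d(z,y)$, with equality at $x$, so $w-Ld(\cdot,z)$
also has a maximum at $x$. This yields a covector $p$ with $|p|_x=L$ and
$h(x,p)\le-w(x)\le m$, contrary to the choice of $L$. So the maximum is
attained at $y$. As $y$ is arbitrary, $w$ is $L$-Lipschitz. Every continuous
solution satisfies $w\ge-m$, by the test at its minimum point. This proves
(a).

\emph{Existence.} Apply Perron's theorem to the constants $f=-m$ and
$g=-\min_Mh(\cdot,0)$. All subsolutions between them are $L$-Lipschitz. Their
supremum is therefore continuous, and is a solution.

\emph{Comparison.} Let $w$ and $\tilde w$ be continuous solutions for $h$ and
$\tilde h$. For $\varepsilon>0$, let $(x,y)$ maximize
$w(x)-\tilde w(y)-d(x,y)^2/(2\varepsilon)$ on $M\times M$. Comparing with the
value at $(y,y)$ gives $d(x,y)\le2L\varepsilon$, so $d^2$ is smooth near
$(x,y)$ when $\varepsilon$ is small. The covectors
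\[
  p=\frac{D_x\,d(x,y)^2}{2\varepsilon},\qquad
  q=-\frac{D_y\,d(x,y)^2}{2\varepsilon}
\]
have norm at most $2L$, and correspond under parallel transport along the
minimizing geodesic from $x$ to $y$. The two viscosity inequalities give
\[
  \max_M(w-\tilde w)\le w(x)-\tilde w(y)\le\tilde h(y,q)-h(x,p)
  \le\sup|h-\tilde h|+h(y,q)-h(x,p).
\]
As $\varepsilon\to0$, the last difference tends to $0$, because $h$ is
uniformly continuous on compact sets. Exchanging the roles of $h$ and
$\tilde h$ gives (b), and the case $h=\tilde h$ gives uniqueness.
\end{proof}

\end{document}
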